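\documentclass[a4paper,twoside,11pt,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[OT2,T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\DeclareMathOperator{\rH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\fo}{{\mathfrak o}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\ab}{{\rm ab}}
\newcommand{\ph}{\varphi}
\newcommand{\ov}{\overline}

\newtheorem{thm}{Theorem}
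\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A non-abelian Bashmakov problem]{Pro-$p$ sections and the index of a curve:\\ A non-abelian Bashmakov problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quotation}
\noindent\small {\bf Abstract} --- For every prime $p$ we construct hyperbolic curves over number fields that have points everywhere locally and a geometrically pro-$p$ Galois section, but whose index is an arbitrarily large power of $p$. On the way we disprove the pro-$p$ section conjecture over $\bQ(\zeta_p)$ for all odd $p$, regular or not. For $p=2$ we give an example of genus $2$ and index $2$ over $\bQ$.
\end{quotation}

\setcounter{tocdepth}{1}{\scriptsize\tableofcontents}

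\section{Introduction}

\subsection{The Bashmakov problem for curves}
Let $X$ be a smooth projective curve over a number field $k$, with Jacobian $J$. The \textbf{period} of $X$ is the order of
\[
[\Pic^1_X]\in \rH^1(k,J),
\]
and its \textbf{index} is the greatest common divisor of the degrees of its closed points. The period divides the index. If $X$ is \textbf{locally soluble}, i.e., has a point over every completion of $k$, then the two numbers agree and $[\Pic^1_X]$ lies in $\Sha(J/k)$.

In genus at least $2$, Grothendieck's section conjecture predicts a rational point, and hence index $1$, as soon as the sequence
\begin{equation}\label{eq:full}
1\to\pi_1(\ov X)\to\pi_1(X)\to\Gal_k\to1
\end{equation}
splits. Harari and Szamuely \cite{HS} proved that the abelianized sequence splits if and only if $[\Pic^1_X]$ belongs to the maximal divisible subgroup $\Div(\rH^1(k,J))$. For a locally soluble curve, a section therefore forces index $1$ whenever
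\[
\Sha(J/k)\cap\Div(\rH^1(k,J))
\]
vanishes. The study of this intersection goes back to Bashmakov \cite{Ba}. \c{C}iperiani and Stix showed that Selmer's cubic $3x^3+4y^3+5z^3=0$ gives a nonzero element of it, see \cite{CS} Theorem B, which answered \cite{Sx11} Question 49.

Selmer's cubic has genus $1$. For a hyperbolic curve one may still hope that commutators supply the missing obstruction. For the $p$-part of the index, the natural place to look is the geometrically pro-$p$ sequence
\begin{equation}\label{eq:prop}
1\to\Delta\to\pi_1^{(p)}(X)\to\Gal_k\to1,
\end{equation}
the pushout of \eqref{eq:full} along the maximal pro-$p$ quotient $\Delta$ of $\pi_1(\ov X)$. It carries all the nilpotent obstructions at $p$, and by Mochizuki \cite{Mo} it determines $X$. A splitting of \eqref{eq:prop} is called a \textbf{pro-$p$ section}. We are led to a non-abelian form of the Bashmakov problem:
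\begin{quote}
\emph{If a locally soluble curve of genus at least $2$ has a pro-$p$ section, is its index prime to $p$?}
\end{quote}

The closest earlier result is due to Hoshi \cite{Ho}. For odd \emph{regular} primes $p$ he found pro-$p$ sections over number fields that do not come from rational points. His construction does not address local solubility of curves without rational points. Non-geometric sections of other quotients of $\pi_1(X)$ have been studied by Wickelgren \cite{Wi} and, over $p$-adic fields, by Sa\"idi \cite{Sa}. For the index of curves with a section over a $p$-adic field see \cite{Sx10} and \cite{HS} \S3.

\subsection{Summary of results}
The answer to the question is negative for every prime, and the $p$-part of the index is not even bounded.

\begin{thmA}
Let $p$ be a prime and let $m\geq1$. There are a number field $F$ and a smooth projective curve $X/F$ of genus at least $2$ such that
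\begin{enumerate}
\item $X$ is locally soluble,
\item $X$ has a pro-$p$ section, and its abelianized fundamental sequence splits,
\item the index of $X$ is divisible by $p^m$.
\end{enumerate}
In particular, $[\Pic^1_X]$ is an element of $\Sha(J/F)\cap\Div(\rH^1(F,J))$ of order divisible by $p^m$.
\end{thmA}

Bashmakov and Hoshi both use that the maximal pro-$p$ extension of $\bQ(\zeta_p)$ unramified outside $p$ has a free Galois group. This fails when $p$ is irregular. Our substitute is Theorem~\ref{thm:lift}, a lifting theorem for $\bP^1\setminus\{0,1,\infty\}$ in which the section ramifies into the cusps at finitely many auxiliary primes. It has the following consequence.

\begin{thmB}
Let $p$ be any odd prime and let $r\geq1$. There are $a,b\in\bQ(\zeta_p)^\ast$ such that the curve
\[
ax^{p^r}+by^{p^r}=z^{p^r}
\]
over $\bQ(\zeta_p)$ has a pro-$p$ section, although its period is divisible by $p$. In particular, the pro-$p$ section conjecture fails over $\bQ(\zeta_p)$.
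\end{thmB}

For $p=2$ the answer is already negative over $\bQ$ and in the smallest possible genus.

\begin{thmC}
The curve
\[
y^2=3(x^2+4)(x^4-4)
\]
over $\bQ$ is locally soluble and has a pro-$2$ section, but has no point of odd degree. It has covers over $\bQ$ of arbitrarily large genus with the same three properties.
\end{thmC}

\begin{rmk}
These results decide neither the section conjecture nor the finiteness of $\Sha$. The field in Theorem A depends on $p$ and $m$, and over $\bQ$ we only reach index $2$.

The full sequence \eqref{eq:full} should behave differently. By the $p$-adic section conjecture, of which a proof is given in the preprint \cite{OA}, and by its real analogue, all neighbourhoods of a section of \eqref{eq:full} are locally soluble. The argument of Lemma~\ref{lem:nbhd}(2) then makes $[\Pic^1_X]$ divisible within $\Sha(J/k)$, so that the index is $1$ if this group is finite. We do not use \cite{OA} below.
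\end{rmk}

\subsection{Plan of the paper}
Section~\S\ref{sec:prelim} collects standard facts on sections. In Section~\S\ref{sec:review} we recall the freeness argument and give the variant needed over $\bQ$. A lemma on pro-$p$ groups, proven in Section~\S\ref{sec:group}, drives the induction of Section~\S\ref{sec:induction}, which ends with Theorem B. In Section~\S\ref{sec:local} we create local points while keeping the period large, and deduce Theorem A. Its case $p=2$ uses Theorem C, which is proven independently in Section~\S\ref{sec:example}.

\subsection{Notation}

\subsubsection{On fields and curves}
For a number field $k$ and a finite set $S$ of places containing the infinite ones, $\fo_{k,S}$ is the ring of $S$-integers and $G_S$ is the Galois group of the maximal extension unramified outside $S$. Curves are smooth and geometrically connected. We use the notation of \eqref{eq:prop} for affine curves as well. The $n$-torsion of an abelian group or variety $A$ is $A_n$.

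\subsubsection{On pro-$p$ groups}\label{sec:notgroups}
Subgroups are closed, homomorphisms are continuous, and $[x,y]=xyx^{-1}y^{-1}$. The lower $p$-central series of a finitely generated pro-$p$ group $\Delta$ is
\[
\Delta_1=\Delta,\qquad \Delta_{n+1}=\Delta_n^p\,[\Delta_n,\Delta].
\]
Its terms are open characteristic subgroups with trivial intersection. The automorphisms of $\Delta$ that are trivial on $\Delta/\Delta_2$ are trivial on every $\Delta_n/\Delta_{n+1}$, and they form a pro-$p$ group.

\section{Preliminaries on pro-$p$ sections}\label{sec:prelim}

\subsection{Neighbourhoods and the period}\label{sec:nbhd}
Let $s$ be a pro-$p$ section of a curve $U/k$, and let $H\subseteq\Delta$ be open and characteristic. The open subgroup $H\cdot s(\Gal_k)$ defines a geometrically connected finite \'etale cover of $U$ of $p$-power degree, called a \textbf{neighbourhood} of $s$. Its geometrically pro-$p$ fundamental group is $H\cdot s(\Gal_k)$. Hence the neighbourhood has a pro-$p$ section, and so does its smooth compactification. Pro-$p$ sections also persist under extension of the base field.

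\begin{lem}\label{lem:nbhd}
Let $X/k$ be a projective curve with Jacobian $J$. Assume that $X$ has a pro-$p$ section and that its index is a power of $p$.
\begin{enumerate}
\item The class $[\Pic^1_X]$ lies in $\Div(\rH^1(k,J))$, and the abelianized sequence splits.
\item For every $n\geq0$ there are a neighbourhood $X'\to X$, with Jacobian $J'$, and a homomorphism $\ph:J'\to J$ over $k$ such that
\[
p^n\ph_\ast[\Pic^1_{X'}]=[\Pic^1_X].
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) The section splits the pushout of \eqref{eq:prop} along $\Delta\to\Delta^\ab=T_pJ$. By \cite{HS} Proposition 2.1 this means that $[\Pic^1_X]$ lies in the maximal $p$-divisible subgroup of $\rH^1(k,J)$. As the class has $p$-power order, it lies in $\Div(\rH^1(k,J))$. The last assertion is then the criterion quoted in the introduction, \cite{HS} Theorem 1.2.

(2) Let $f:X'\to X$ be the neighbourhood for $H=\ker(\Delta\to T_pJ/p^n)$. The map $f_\ast:J'\to J$ sends $T_pJ'=H^\ab$ into $p^nT_pJ$. It therefore kills $J'_{p^n}$, so that $f_\ast=p^n\ph$. Pushforward of divisors gives $f_\ast[\Pic^1_{X'}]=[\Pic^1_X]$.
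\end{proof}

\subsection{Good reduction and central lifting problems}\label{sec:lifting}
Let $S$ contain the places above $p$. Suppose that a hyperbolic curve $U/k$ has good reduction outside $S$, i.e., it extends to the complement of a finite \'etale divisor in a smooth proper curve over $\fo_{k,S}$. The geometrically pro-$p$ fundamental group of this model sits in an exact sequence
\begin{equation}\label{eq:integral}
1\to\Delta\to\Pi\to G_S\to1,
\end{equation}
whose pullback along $\Gal_k\to G_S$ is \eqref{eq:prop}, see \cite{SGA1} XIII \S4 and \cite{Sx05} \S2. Any lift $\Gal_k\to\Pi$ of the projection thus defines a pro-$p$ section.

We build such lifts one central layer at a time. Let $E\to\ov E$ be a central extension by a finite $\bF_p$-vector space $W$. A homomorphism $G\to\ov E$ lifts to $E$ exactly when the associated class in $\rH^2(G,W)$ vanishes, and its lifts then form a torsor under $\Hom(G,W)$. The obstruction is controlled as follows.

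\begin{lem}\label{lem:H2}
Assume that $\mu_p\subseteq k$, that $k$ has a single place $\fp$ above $p$, that $\fp\in S$, and that $\Pic(\fo_{k,S})$ has order prime to $p$. Then
\[
\rH^2(G_S,\bF_p)\to\bigoplus_{v\in S,\ v\neq\fp}\rH^2(k_v,\bF_p)
\]
is injective.
\end{lem}

\begin{proof}
The Kummer sequence identifies $\rH^2(G_S,\mu_p)$ with $\Br(\fo_{k,S})_p$, see \cite{NSW} VIII \S3. A class in this group is determined by its local invariants at $S$. Their sum is zero, so the invariant at $\fp$ may be omitted.
\end{proof}

\section{The argument of Bashmakov and Hoshi, and a variant over $\bQ$}\label{sec:review}

Let $p$ be an odd regular prime, let $k=\bQ(\zeta_p)$, and let $S$ consist of $\fp$ and the infinite places. Lemma~\ref{lem:H2} gives $\rH^2(G_S,\bF_p)=0$. Bashmakov used this vanishing to show
\[
\Sha(A/k)_{p^\infty}\subseteq\Div(\rH^1(k,A))
\]
for abelian varieties with good reduction outside $p$. As \c{C}iperiani and Stix point out in \cite{CS} \S4, his argument also needs $\Gal_k$ to act on $A_p$ through a $p$-group. For a curve whose Jacobian has this property, the same vanishing solves every central lifting problem in \eqref{eq:integral}. This is the mechanism behind Hoshi's examples.

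Over $\bQ$ we shall need one more bad prime. The condition on $\ell$ below is that of a primitive prime in the theory of $p$-rational fields, see \cite{GJ} and \cite{MN}.

\begin{prop}\label{prop:overQ}
Let $\ell\equiv\pm3\pmod8$ be a prime, and let $X/\bQ$ be a projective curve of genus at least $2$ such that
\begin{enumerate}
\item[(i)] $X$ has good reduction outside $\{2,\ell\}$,
\item[(ii)] $\Gal_\bQ$ acts on $J_2$ through a $2$-group,
\item[(iii)] $X$ has points over $\bQ_\ell$ and over $\bR$.
\end{enumerate}
Then $X$ has a pro-$2$ section.
\end{prop}

\begin{proof}
Take $S=\{2,\ell,\infty\}$ in \eqref{eq:integral}. By (ii) and Section~\S\ref{sec:notgroups}, the group $\Pi$ acts on $\Delta$ through a pro-$2$ group. We may thus refine the lower $2$-central series to a chain $\Delta=N_0\supset N_1\supset\cdots$ of normal subgroups of $\Pi$ with quotients $N_j/N_{j+1}$ of order $2$. For $v=\ell,\infty$, a local point gives a lift $\rho_v:\Gal_{\bQ_v}\to\Pi$ of the map to $G_S$.

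We construct compatible sections $s_j:G_S\to\Pi/N_j$ that restrict to $\rho_v$ modulo $N_j$ for both $v$. The map $s_0$ is the identity. Given $s_j$, the obstruction to lifting it dies at $\ell$ and $\infty$, because there we have the lifts $\rho_v$. By Lemma~\ref{lem:H2} a lift exists. Its two restrictions differ from the $\rho_v$ by quadratic characters. Since $2$ is not a square modulo $\ell$, the map
\[
\Hom(G_S,\bF_2)=\langle-1,2,\ell\rangle\to\bQ_\ell^\ast/(\bQ_\ell^\ast)^2\times\bR^\ast/(\bR^\ast)^2
\]
is bijective. A global character therefore corrects both restrictions and yields $s_{j+1}$. The limit of the $s_j$ is the required section.
\end{proof}

\section{Pro-$p$ groups with two generators}\label{sec:group}

Let $\Delta$ be a pro-$p$ group generated by $x_0$ and $x_1$. Fix $n\geq1$ and write $W=\Delta_{n+1}/\Delta_{n+2}$ additively. As $W$ is central in $\Delta/\Delta_{n+2}$, the commutator induces a bilinear map $\Delta_n\times\Delta\to W$. For $c=0,1$, let
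\[
W_c\subseteq W
\]
be the subgroup generated by $x_c^{p^n}$ and the elements $[\gamma,x_c]$ with $\gamma\in\Delta_n$.

\begin{lem}\label{lem:group}
With this notation the following holds.
\begin{enumerate}
\item $W=W_0+W_1$.
\item Let $u$ be conjugate to $x_c^e$ with $e\in\bZ_p^\ast$. For every $w\in W_c$ there are $\gamma\in\Delta_n$ and $j\in\bZ$ with
\[
\gamma u^{1+jp^n}\gamma^{-1}\equiv wu \pmod{\Delta_{n+2}}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) By bilinearity, the image $W'$ of $[\Delta_n,\Delta]$ lies in $W_0+W_1$. The map $\gamma\mapsto\gamma^p$ is a surjective homomorphism
\[
\Delta_n/\Delta_{n+1}\to W/W'.
\]
For $n=1$ its source is generated by $x_0,x_1$, and we are done. For $n\geq2$, by induction, its source is generated by the $x_c^{p^{n-1}}$ and the $[\beta,x_c]$ with $\beta\in\Delta_{n-1}$. Such a commutator is central modulo $[\Delta_n,\Delta]$, and $\beta^p\in\Delta_n$. Hence
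\[
[\beta,x_c]^p\equiv[\beta^p,x_c]\equiv1\pmod{[\Delta_n,\Delta]}.
\]
So $W/W'$ is generated by $x_0^{p^n}$ and $x_1^{p^n}$.

(2) In $W$, the element $\gamma u^{1+jp^n}\gamma^{-1}u^{-1}$ equals
\[
[\gamma,u]+j\cdot u^{p^n}=e\cdot\big([\gamma,x_c]+j\cdot x_c^{p^n}\big).
\]
This runs through $W_c$ as $\gamma$ and $j$ vary.
\end{proof}

\section{By induction to sections over $\bQ(\zeta_p)$}\label{sec:induction}

In this section $p$ is odd, $k=\bQ(\zeta_p)$ and $\fp=(1-\zeta_p)$. We identify $\mu_p$ with $\bF_p$. Let $\Gamma$ be the Galois group of the maximal extension of $k$ unramified outside $\fp$, and set
\[
V=\Gamma^\ab/p,\qquad C=\Cl(k)/p.
\]
Class field theory gives a surjection $V\to C$ that sends the Frobenius element of a prime $\fq\neq\fp$ to the class of $\fq$. Kummer theory gives
\begin{equation}\label{eq:kummer}
\Hom(V,\bF_p)=\big\{\alpha\in k^\ast/(k^\ast)^p \ ;\ v_\fq(\alpha)\equiv0\bmod p\ \text{ for all }\fq\neq\fp\big\}.
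\end{equation}

\subsection{Cuspidal local conditions}
Let $U=\bP^1\setminus\{0,1,\infty\}$, with coordinate $t$, and let
\[
1\to\Delta\to\Pi\to\Gamma\to1
\]
be its sequence \eqref{eq:integral}. The $p$th roots of $t$ and $1-t$ give an isomorphism
\begin{equation}\label{eq:levelone}
\Pi/\Delta_2=\mu_p\times\mu_p\times\Gamma.
\end{equation}
In particular, $\Pi$ acts trivially on every $\Delta_n/\Delta_{n+1}$.

A cusp $c\in\{0,1\}$ determines, up to conjugation by $\Delta$, a decomposition group $D_c\subseteq\Pi$ and an inertia group $I_c\cong\bZ_p(1)$ in $D_c\cap\Delta$. The group $D_c$ surjects onto $\Gamma$ and acts on $I_c$ by the cyclotomic character. In \eqref{eq:levelone}, the group $I_0$ maps onto the first factor and $D_0$ maps onto $\mu_p\times1\times\Gamma$. The same holds for the cusp $1$ with the first two factors exchanged. Generators $x_0$ of $I_0$ and $x_1$ of $I_1$ therefore generate $\Delta$.

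For every prime $\fq\neq\fp$ we fix a decomposition group $\Gal_{k_\fq}\subseteq\Gal_k$. In it we fix an arithmetic Frobenius lift $\sigma_\fq$, and an element $\tau_\fq$ of inertia that generates the maximal pro-$p$ quotient of inertia. A \textbf{cuspidal pair of type $c$ at $\fq$} is a pair $(u,f)$ obtained, by simultaneous conjugation with an element of $\Delta$, from a generator of $I_c$ and an element of $D_c$ that has the same image in $\Gamma$ as $\sigma_\fq$. Such a pair satisfies
\[
fuf^{-1}=u^{N\fq}.
\]
It therefore defines a homomorphism
\begin{equation}\label{eq:localhom}
\Gal_{k_\fq}\twoheadrightarrow\bZ_p(1)\rtimes\hat\bZ\to\Pi,\qquad \tau_\fq\mapsto u,\quad\sigma_\fq\mapsto f,
\end{equation}
that lifts the natural map to $\Gamma$.

\subsection{The lifting theorem}
The use of auxiliary ramification in central embedding problems is the method of Scholz and Reichardt, see \cite{Se} \S2.1. The idea that one finite set of primes can serve all layers, given enough freedom in the local conditions, is familiar from Ramakrishna's work on Galois representations \cite{Ra}. Here that freedom comes from Lemma~\ref{lem:group}.

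\begin{thm}\label{thm:lift}
Let $a_0,a_1\in k^\ast$, and let $Q_c$ be the set of primes $\fq\neq\fp$ with $v_\fq(a_c)\not\equiv0\bmod p$. Assume that
\begin{enumerate}
\item[(i)] for $c=0,1$ and $\fq\in Q_c$, the element $a_{1-c}$ is a $p$th power in $k_\fq$,
\item[(ii)] each of the sets $Q_0$ and $Q_1$ generates $C$,
\item[(iii)] the Frobenius elements of the primes in $Q_0\cup Q_1$ are linearly independent in $V$.
\end{enumerate}
Then $U$ has a pro-$p$ section whose first two components in \eqref{eq:levelone} are the Kummer characters of $a_0$ and $a_1$.
\end{thm}

\begin{proof}
By (i) the union $Q=Q_0\cup Q_1$ is disjoint. Let $S$ consist of $Q$, $\fp$ and the infinite places. We construct compatible lifts
\[
s_n:G_S\to\Pi/\Delta_{n+1}\qquad(n\geq1)
\]
of $G_S\to\Gamma$ with the following property:
\begin{quote}
$(\ast_n)$ \ For $c=0,1$ and every $\fq\in Q_c$ there is a cuspidal pair $(u_\fq,f_\fq)$ of type $c$ at $\fq$ whose image modulo $\Delta_{n+1}$ is $(s_n(\tau_\fq),s_n(\sigma_\fq))$.
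\end{quote}
The pairs may change with $n$. The limit of the $s_n$ proves the theorem.

\smallskip

\textit{Step 1:} We define $s_1$ by the Kummer characters of $a_0$ and $a_1$. Let $\fq\in Q_0$. The first character is nontrivial on $\tau_\fq$, and by (i) the second vanishes on $\Gal_{k_\fq}$. So $s_1(\tau_\fq)$ lifts to a generator of $I_0$, and $s_1(\sigma_\fq)$ lifts to $D_0$. The primes in $Q_1$ are treated in the same way. This proves $(\ast_1)$.

\smallskip

\textit{Step 2:} Suppose that $s_n$ satisfies $(\ast_n)$, and set $W=\Delta_{n+1}/\Delta_{n+2}$. For $\fq\in Q$, the map $s_n$ sends inertia at $\fq$ into a $p$-group. Its restriction to $\Gal_{k_\fq}$ thus factors through $\bZ_p(1)\rtimes\hat\bZ$, and by $(\ast_n)$ it is the reduction of \eqref{eq:localhom}. The obstruction in $\rH^2(G_S,W)$ to lifting $s_n$ therefore vanishes at all $\fq\in Q$. By (ii), Lemma~\ref{lem:H2} applies and provides a lift
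\[
s':G_S\to\Pi/\Delta_{n+2}.
\]
It remains to adjust $s'$ and the pairs so that $(\ast_{n+1})$ holds.

\smallskip

\textit{Step 3:} We first treat inertia. Write $s'(\tau_\fq)=d_\fq u_\fq$ with $d_\fq\in W$. By Lemma~\ref{lem:group}(1) we can decompose
\[
d_\fq=d_{\fq,0}+d_{\fq,1},\qquad d_{\fq,c}\in W_c.
\]
Since $Q_c$ generates $C$, there are elements of $k^\ast$ with any prescribed valuations modulo $p$ at the primes of $Q_{1-c}$, and with valuation divisible by $p$ at all primes outside $Q$. Their Kummer characters show that a homomorphism $G_S\to\bF_p$ can take any prescribed values on the $\tau_\fq$ with $\fq\in Q_{1-c}$. Hence there are
\[
\ph_c\in\Hom(G_S,W_c)\quad\text{with}\quad\ph_c(\tau_\fq)=-d_{\fq,c}\ \text{ for all }\fq\in Q_{1-c}.
\]
We twist $s'$ by $\ph_0+\ph_1$. For $\fq\in Q_c$, the new value of $d_\fq$ is $d_{\fq,c}+\ph_c(\tau_\fq)$, which lies in $W_c$.

\smallskip

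\textit{Step 4:} The remaining error is absorbed locally. For $\fq\in Q_c$, Lemma~\ref{lem:group}(2) gives $\gamma\in\Delta_n$ and $j\in\bZ$ such that the first entry of
\[
\big(\gamma u_\fq^{1+jp^n}\gamma^{-1},\ \gamma f_\fq\gamma^{-1}\big)
\]
reduces to $s'(\tau_\fq)$ modulo $\Delta_{n+2}$. This is again a cuspidal pair of type $c$, and we take it as the new $(u_\fq,f_\fq)$. The element $f_\fq$ has not changed modulo $\Delta_{n+1}$, because $\Pi$ acts trivially on $\Delta_n/\Delta_{n+1}$.

\smallskip

\textit{Step 5:} We now have $s'(\sigma_\fq)=e_\fq f_\fq$ with $e_\fq\in W$. By (iii) there is $\psi\in\Hom(V,W)$ with $\psi(\sigma_\fq)=-e_\fq$ for all $\fq\in Q$. It vanishes on every $\tau_\fq$. The twist $s_{n+1}$ of $s'$ by $\psi$ lifts $s_n$ and satisfies $(\ast_{n+1})$.
\end{proof}

\subsection{The choice of auxiliary primes}
Condition (ii) asks for many primes and condition (iii) allows only few. They can be met together because the class group is small. The following estimate is classical, compare \cite{Me}.

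\begin{lem}\label{lem:rank}
We have $\dim C\leq(p-3)/2$, and the kernel $V'$ of $V\to C$ has dimension $(p+1)/2$.
\end{lem}

\begin{proof}
The group \eqref{eq:kummer} is an extension of $\Cl(k)_p$ by the $\fp$-units modulo $p$th powers. The latter group has dimension $(p+1)/2$, which gives the second assertion.

For the first assertion we may assume $p\geq5$. The relative class number is
\[
h^-=2p\prod_{\chi\text{ odd}}\big(-B_{1,\chi}/2\big),
\]
and Parseval's formula gives
\[
\sum_{\chi\text{ odd}}|B_{1,\chi}|^2=(p-1)\sum_{a=1}^{p-1}\Big(\frac ap-\frac12\Big)^2<\frac{p-1}{2}\cdot\frac p6.
\]
By the inequality of the arithmetic and geometric means,
\[
h^-<2p\,(p/24)^{(p-1)/4}<p^{(p-1)/4}.
\]
So the minus part of $C$ has dimension less than $(p-1)/4$. By the reflection theorem, \cite{Wa} Theorem 10.11, the dimension of the plus part does not exceed that of the minus part. Hence $\dim C<(p-1)/2$.
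\end{proof}

\begin{prop}\label{prop:primes}
There are $a_0,a_1\in k^\ast$ that satisfy the assumptions of Theorem~\ref{thm:lift} and have
\[
v_\fp(a_0)\equiv1,\qquad v_\fp(a_1)\equiv2\pmod p.
\]
\end{prop}

\begin{proof}
The valuation $v_\fp$ modulo $p$ is a linear form on \eqref{eq:kummer}, that is, an element $\eta\in V$. It is nonzero on $1-\zeta_p$ and vanishes on unramified characters, so $0\neq\eta\in V'$.

Let $h=\dim C$, and lift a basis of $C$ to $b_1,\ldots,b_h\in V$. By Lemma~\ref{lem:rank} we have $\dim V'\geq h+2$. We can therefore choose linearly independent elements $z_0,z_1,y_1,\ldots,y_h\in V'$ with $z_0+z_1=\eta$. By Chebotarev's theorem there are sets $Q_0$ and $Q_1$, of $h+1$ primes each, with Frobenius elements
\begin{align*}
Q_0:&\quad b_1,\ \ldots,\ b_h,\quad z_0-\textstyle\sum_i b_i,\\
Q_1:&\quad b_1+y_1,\ \ldots,\ b_h+y_h,\quad z_1-\textstyle\sum_i(b_i+y_i).
\end{align*}
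These sets satisfy (ii) and (iii). Moreover, $\eta$ is not in the span of the first row, nor in that of the second.

The classes of the primes in $Q_c$ have sum $0$ in $C$. So there is $a_c\in k^\ast$ whose valuation modulo $p$ is $1$ on $Q_c$ and $0$ elsewhere. The element $\eta$ and the Frobenius elements of $Q_{1-c}$ are linearly independent. Multiplying $a_c$ by an element of \eqref{eq:kummer}, we can thus make its $p$th power residue symbols at $Q_{1-c}$ trivial and prescribe $v_\fp(a_c)$ modulo $p$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $s$ be the section given by Proposition~\ref{prop:primes} and Theorem~\ref{thm:lift}. The Kummer classes of $t$ and $1-t$ pull back along $s$ to elements of $\rH^1(k,\mu_{p^r})$. Let $a,b\in k^\ast$ represent them, so that $a\equiv a_0$ and $b\equiv a_1$ modulo $p$th powers. The neighbourhood of $s$ for $\ker(\Delta\to\Delta^\ab/p^r)$ is the cover
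\[
t=ax^{p^r},\qquad 1-t=by^{p^r}.
\]
Its compactification $X$ is the curve of the theorem. By Section~\S\ref{sec:nbhd} it has a pro-$p$ section.

Consider an extension of $k_\fp$ of degree prime to $p$, with ramification index $e$. At a point over this field, the nonzero terms among $ax^{p^r}$, $by^{p^r}$, $z^{p^r}$ would have valuations congruent modulo $p$ to $e$, $2e$, $0$ respectively. These residues are distinct, so there is no such point. Hence $p$ divides the index of $X$ over $k_\fp$. Over a $p$-adic field the index of a curve divides twice its period, by Lichtenbaum \cite{Li} Theorem 7. So $p$ divides the period over $k_\fp$, and therefore the period over $k$.
\end{proof}

\section{Moving into the Tate--Shafarevich group}\label{sec:local}

\subsection{Totally ramified extensions}
The curves of Theorem B have no point over $k_\fp$. We need an extension that repairs this without splitting a given torsor. Prescribed ramification has been used for related purposes by Clark and Sharif \cite{ClS} and by Mazur and Rubin \cite{MR}.

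Let $A$ be an abelian variety over a number field $k$. By Bogomolov \cite{Bo}, the image of $\Gal_k$ in $\Aut(T_pA)$ contains an open subgroup of the homotheties. We fix $e\geq1$ such that it contains $1+p^e$.

\begin{prop}\label{prop:stable}
Let $\xi\in\rH^1(k,A)$ have $p$-power order with $p^e\xi\neq0$, and let $X/k$ be any projective curve. Then there is a finite extension $F/k$ such that $X_F$ is locally soluble and $\xi$ remains nonzero in $\rH^1(F,A)$.
\end{prop}

\begin{proof}
\textit{Step 1:} Let $\Sigma$ be the finite set of places $v$ with $X(k_v)=\emptyset$. For $v\in\Sigma$ choose a finite extension $L_v/k_v$ with $X(L_v)\neq\emptyset$. Let $n$ be a common multiple of the degrees $[L_v:k_v]$ and of the order of $\xi$.

Let $Y$ be a torsor of class $\xi$. Since $n\xi=0$, there is a symmetric morphism $\mathrm{sum}:Y^n\to A$ over $k$ with
\[
\mathrm{sum}(y_1+a_1,\ldots,y_n+a_n)=\mathrm{sum}(y_1,\ldots,y_n)+a_1+\cdots+a_n.
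\]
We set $\nu(y)=\mathrm{sum}(y,\ldots,y)$. For $P\in A(k)$, the fibre $\nu^{-1}(P)$ is a torsor under $A_n$ whose class maps to $\xi$.

\smallskip

\textit{Step 2:} We claim that there are infinitely many places $v$ for which $\nu^{-1}(P)$ has no $k_v$-point. Suppose not, and let $z\in\rH^1(k,A_{p^a})$ be the $p$-primary component of its class. Then $z$ maps to $\xi$ and is locally trivial almost everywhere. By Chebotarev's theorem $z$ dies over $K=k(A_{p^a})$, so it comes from $\rH^1(\Gal(K/k),A_{p^a})$. The central element $1+p^e$ of $\Gal(K/k)$ acts on this group both trivially and as multiplication by $1+p^e$. Hence $p^ez=0$, which contradicts $p^e\xi\neq0$.

\smallskip

\textit{Step 3:} Let $P_1,\ldots,P_r$ represent the finite group $A(k)/nA(k)$. By Step 2 we can choose distinct finite places $v_i\notin\Sigma$, not dividing $n$, at which $A$ has good reduction and $Y$ has a local point, and such that
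\begin{equation}\label{eq:nopoint}
P_i\notin\nu(Y(k_{v_i})).
\end{equation}
By weak approximation and Krasner's lemma there is an extension $F/k$ of degree $n$ that is totally ramified at every $v_i$, and such that $F\otimes_kk_v$ is a product of copies of $L_v$ for every $v\in\Sigma$. Then $X_F$ is locally soluble.

\smallskip

\textit{Step 4:} Suppose that there is a point $y\in Y(F)$. Applying $\mathrm{sum}$ to its conjugates gives a point $P\in A(k)$. Translating $y$ by $a\in A(k)$ adds $na$ to $P$, so we may assume $P=P_i$.

Let $v=v_i$, and let $w$ be the place of $F$ above it. The fields $F_w$ and $k_v$ have the same residue field, and $A(k_v)$ surjects onto the points of the reduction. We can thus write $y=y_0+a$, with $y_0\in Y(k_v)$ and with $a$ in the kernel of reduction of $A(F_w)$. Then
\[
P_i=\nu(y_0)+\Tr_{F_w/k_v}(a).
\]
The trace lies in the kernel of reduction of $A(k_v)$, which is $n$-divisible because $v\nmid n$. Writing it as $na'$, we get $P_i=\nu(y_0+a')$. This contradicts \eqref{eq:nopoint}.
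\end{proof}

\subsection{Curves of large index}

\begin{proof}[Proof of Theorem A]
For odd $p$, let $X_0/k$ be the curve of Theorem B with $r=2$. For $p=2$, let it be the genus $2$ curve of Theorem C. In both cases $X_0$ has genus at least $2$ and a pro-$p$ section, its index is a power of $p$, and $[\Pic^1_{X_0}]\neq0$.

Choose $e$ as above for the Jacobian $A$ of $X_0$. Lemma~\ref{lem:nbhd}(2) with $n=m-1+e$ gives a neighbourhood $X'$ and a homomorphism $\ph$. The index of $X'$ is again a power of $p$. So the class
\[
\xi=p^{m-1}\ph_\ast[\Pic^1_{X'}]\in\rH^1(k,A)
\]
has $p$-power order, and $p^e\xi=[\Pic^1_{X_0}]\neq0$. By Proposition~\ref{prop:stable} there is an extension $F/k$ such that $X=X'_F$ is locally soluble and $\xi$ is nonzero over $F$. Then $p^{m-1}[\Pic^1_X]\neq0$. The period of $X$ is a power of $p$, so it is divisible by $p^m$, and so is the index.

Finally, $X$ inherits a pro-$p$ section from $X'$. The remaining assertions follow from Lemma~\ref{lem:nbhd}(1).
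\end{proof}

\section{An example: a curve of genus $2$ over $\bQ$}\label{sec:example}

Let $X/\bQ$ be the smooth projective curve
\[
y^2=3(x^2+2)(x^2+4)(x^2-2).
\]
For every place $v\neq2$, one of $-2$, $-1$, $2$ is a square in $\bQ_v$, so $X$ has a Weierstrass point over $\bQ_v$. At $x=4$ the right hand side is $16\cdot945$, which is a square in $\bQ_2$. Thus $X$ is locally soluble.

The curve has good reduction outside $\{2,3\}$, and the sextic splits over $\bQ(\zeta_8)$. Proposition~\ref{prop:overQ} with $\ell=3$ gives a pro-$2$ section. The next two propositions complete the proof of Theorem C.

\begin{prop}\label{prop:index}
The curve $X$ has no closed point of odd degree.
\end{prop}

\begin{proof}
There are maps $f_i:X\to E_i$ to the elliptic curves
\begin{align*}
E_1:\ Y^2&=(T+6)(T+12)(T-6), & f_1(x,y)&=(3x^2,\ 3y),\\
E_2:\ Y^2&=(T-6)(T-3)(T+6), & f_2(x,y)&=(-12/x^2,\ 6y/x^3).
\end{align*}
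For a field $K\supseteq\bQ$, let
\[
\delta_i:E_i(K)/2E_i(K)\hookrightarrow\big(K^\ast/(K^\ast)^2\big)^3
\]
be the descent map given by the three linear factors, in the order written. For $P\in X(K)$ with $x\neq0,\infty$ and $y\neq0$ we find
\begin{equation}\label{eq:descent}
\delta_1(f_1P)=\big(3(x^2+2),\,3(x^2+4),\,3(x^2-2)\big),\qquad\delta_2(f_2P)=\varepsilon\cdot\delta_1(f_1P),
\end{equation}
where $\varepsilon=(-2,-1,2)$.

We first work over $\bQ_2$, whose square classes have the basis $-1,2,3$. At a point with $x=4$ the two values in \eqref{eq:descent} are
\[
\beta=(54,60,42)=(6,-1,-6),\qquad\varepsilon\beta=(-3,1,-3).
\]
The image $L_i$ of $\delta_i$ has order $2\cdot\#E_i(\bQ_2)_2=8$. Adding the images of two points of order $2$, we obtain three independent elements in each case, and so
\begin{align*}
L_1&=\big\langle(-2,6,-3),\ (-6,3,-2),\ (6,-1,-6)\big\rangle,\\
L_2&=\big\langle(1,3,3),\ (-3,-3,1),\ (-3,1,-3)\big\rangle.
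\end{align*}
Every element of $L_2$ has entries of even valuation and first entry $1$ or $-3$. The only nontrivial element of $L_1$ with entries of even valuation is $(-1,-3,3)$. Hence $L_1\cap L_2$ is trivial.

Now let $P$ be a closed point of odd degree, with residue field $K$. The points with $x=0$, $x=\infty$ or $y=0$ all have degree $2$, so \eqref{eq:descent} applies to $P$. Put $R_i=\Tr_{K/\bQ}(f_iP)\in E_i(\bQ)$ and $\alpha=\delta_1(R_1)$. The descent maps turn traces into norms, and $[K:\bQ]$ is odd. Therefore $\delta_2(R_2)=\varepsilon\alpha$.

Over $\bQ_2$ this gives $\alpha\beta\in L_1\cap L_2$, that is, $\alpha=\beta$. Since $E_1$ has good reduction outside $\{2,3\}$, the entries of $\alpha$ lie in the subgroup $\langle-1,2,3\rangle$ of $\bQ^\ast/(\bQ^\ast)^2$, which injects into the $2$-adic square classes. So $\alpha=(6,-1,-6)$ already over $\bQ$. But the second entry of $\alpha$ is the norm of $3(x^2+4)$, which is positive. This is a contradiction.
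\end{proof}

\begin{prop}\label{prop:covers}
There are double covers $X'\to X$ over $\bQ$ of arbitrarily large genus that are locally soluble and have a pro-$2$ section.
\end{prop}

\begin{proof}
We regard the coordinate $T=-12/x^2$ of $E_2$ as a function on $X$. Its values at the Weierstrass points are $6$, $3$ and $-6$. By the duplication formula, the points of $E_2$ with $T=0$ double to $(6,0)$, so they have order $4$.

For $n\geq3$, let $g_n\in\bZ[1/6][T]$ be the monic separable polynomial whose roots are the $T$-coordinates of the points of exact order $2^n$ on $E_2$. Points of $2$-power order remain distinct modulo every prime above a rational prime $\ell\geq5$. Hence $g_n(6)$, $g_n(3)$ and $g_n(-6)$ are units of $\bZ[1/6]$.

Fix $P\in X(\bQ_2)$ such that $T(P)$ is finite and is not a root of any $g_n$. The square classes of
\[
g_n(6),\ g_n(3),\ g_n(-6)\in\bZ[1/6]^\ast\qquad\text{and}\qquad g_n(T(P))\in\bQ_2^\ast
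\]
range over a finite set. So there are infinitely many pairs $n<n'$ for which $g=g_ng_{n'}$ takes square values at all four points. Let $X'$ be the cover of $X$ obtained by adjoining $\sqrt{g(T)}$. It is ramified above the roots of $g$, so it is geometrically connected and its genus tends to infinity with $n'$. The point $P$ and the Weierstrass points split in $X'$. Therefore $X'$ is locally soluble.

It remains to check (i) and (ii) of Proposition~\ref{prop:overQ} for $\ell=3$. The function field of $X'$ is
\[
\bQ(T)\Big(\sqrt{-3T},\ \sqrt{(T-6)(T-3)(T+6)},\ \sqrt{g(T)}\Big).
\]
The three polynomials have leading coefficients in $\bZ[1/6]^\ast$. All branch points are $T$-coordinates of points of $2$-power order on $E_2$, so they stay distinct in residue characteristic at least $5$. This gives (i).

The $2$-torsion of $E_2$ is rational, so $\Gal_\bQ$ permutes the branch points through a $2$-group. Let $U\subset\bP^1$ be their complement, with geometric pro-$2$ fundamental group $\Delta$. Then $\Delta/\Delta_2$ is a quotient of the permutation module over $\bF_2$ on the branch points. By Section~\S\ref{sec:notgroups}, the group $\pi_1^{(2)}(U)$ acts on $\Delta$ through a pro-$2$ group. The cover $X'$ corresponds to an open subgroup of $\pi_1^{(2)}(U)$, and the $2$-torsion of its Jacobian is a subquotient of $\Delta$ on which this subgroup acts by conjugation. This gives (ii).
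\end{proof}

The curves $X'$ map to $X$, so by Proposition~\ref{prop:index} they have no point of odd degree. This proves Theorem C.

\begin{rmk}
By Lemma~\ref{lem:nbhd}(1), the class $[\Pic^1_X]$ has order $2$ in $\Sha(J/\bQ)\cap\Div(\rH^1(\bQ,J))$. The curve $X$ is thus a hyperbolic counterpart of Selmer's cubic in \cite{CS} Theorem B, and one for which the splitting lifts through the whole lower $2$-central series.
\end{rmk}

\begin{thebibliography}{NSW08}

\bibitem[Ba64]{Ba}
Bashmakov, M. I., On the divisibility of principal homogeneous spaces over Abelian varieties, \textit{Izv.\ Akad.\ Nauk SSSR Ser.\ Mat.} \textbf{28} (1964), 661--664.

\bibitem[Bo80]{Bo}
Bogomolov, F. A., Sur l'alg\'ebricit\'e des repr\'esentations $\ell$-adiques, \textit{C.\ R.\ Acad.\ Sci.\ Paris S\'er.\ A} \textbf{290} (1980), 701--703.

\bibitem[\c{C}S13]{CS}
\c{C}iperiani, M., Stix, J., Weil--Ch\^atelet divisible elements in Tate--Shafarevich groups I: The Bashmakov problem for elliptic curves over $\bQ$, \textit{Compos.\ Math.} \textbf{149} (2013), 729--753.

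\bibitem[CSh10]{ClS}
Clark, P. L., Sharif, S., Period, index and potential $\Sha$, \textit{Algebra Number Theory} \textbf{4} (2010), 151--174.

\bibitem[GJ89]{GJ}
Gras, G., Jaulent, J.-F., Sur les corps de nombres r\'eguliers, \textit{Math.\ Z.} \textbf{202} (1989), 343--365.

\bibitem[HS09]{HS}
Harari, D., Szamuely, T., Galois sections for abelianized fundamental groups, with an appendix by E.~V. Flynn, \textit{Math.\ Ann.} \textbf{344} (2009), 779--800.

\bibitem[Ho10]{Ho}
Hoshi, Y., Existence of nongeometric pro-$p$ Galois sections of hyperbolic curves, \textit{Publ.\ Res.\ Inst.\ Math.\ Sci.} \textbf{46} (2010), 829--848.

\bibitem[Li69]{Li}
Lichtenbaum, S., Duality theorems for curves over $p$-adic fields, \textit{Invent.\ Math.} \textbf{7} (1969), 120--136.

\bibitem[MR18]{MR}
Mazur, B., Rubin, K., Diophantine stability, with an appendix by M.~Larsen, \textit{Amer.\ J.\ Math.} \textbf{140} (2018), 571--616.

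\bibitem[Me74]{Me}
Mets\"ankyl\"a, T., Class numbers and $\mu$-invariants of cyclotomic fields, \textit{Proc.\ Amer.\ Math.\ Soc.} \textbf{43} (1974), 299--300.

\bibitem[Mo99]{Mo}
Mochizuki, S., The local pro-$p$ anabelian geometry of curves, \textit{Invent.\ Math.} \textbf{138} (1999), 319--423.

\bibitem[MN90]{MN}
Movahhedi, A., Nguyen Quang Do, T., Sur l'arithm\'etique des corps de nombres $p$-rationnels, \textit{S\'eminaire de Th\'eorie des Nombres, Paris 1987--88}, Progr.\ Math.\ \textbf{81}, Birkh\"auser, 1990, 155--200.

\bibitem[NSW08]{NSW}
Neukirch, J., Schmidt, A., Wingberg, K., \textit{Cohomology of number fields}, second edition, Springer, 2008.

\bibitem[OA26]{OA}
OpenAI, The $p$-adic section conjecture, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem[Ra99]{Ra}
Ramakrishna, R., Lifting Galois representations, \textit{Invent.\ Math.} \textbf{138} (1999), 537--562.

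\bibitem[Sa23]{Sa}
Sa\"idi, M., Further examples of non-geometric sections of arithmetic fundamental groups, \textit{Publ.\ Res.\ Inst.\ Math.\ Sci.} \textbf{59} (2023), 571--586.

\bibitem[Se92]{Se}
Serre, J.-P., \textit{Topics in Galois theory}, Jones and Bartlett, 1992.

\bibitem[SGA1]{SGA1}
Grothendieck, A., \textit{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math.\ \textbf{224}, Springer, 1971.

\bibitem[Sx05]{Sx05}
Stix, J., A monodromy criterion for extending curves, \textit{Int.\ Math.\ Res.\ Not.} (2005), no.\ 29, 1787--1802.

\bibitem[Sx10]{Sx10}
Stix, J., On the period-index problem in light of the section conjecture, \textit{Amer.\ J.\ Math.} \textbf{132} (2010), 157--180.

\bibitem[Sx11]{Sx11}
Stix, J., The Brauer--Manin obstruction for sections of the fundamental group, \textit{J.\ Pure Appl.\ Algebra} \textbf{215} (2011), 1371--1397.

\bibitem[Wa97]{Wa}
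Washington, L. C., \textit{Introduction to cyclotomic fields}, second edition, Graduate Texts in Math.\ \textbf{83}, Springer, 1997.

\bibitem[Wi10]{Wi}
Wickelgren, K., $3$-nilpotent obstructions to $\pi_1$ sections for $\bP^1_\bQ-\{0,1,\infty\}$, arXiv:1011.0655.

\end{thebibliography}
\end{document}
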